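\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HR}{H^\infty_\R(\D)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\newenvironment{entry}
{\begin{list}{}{\renewcommand{\makelabel}[1]{##1\hfill}%
\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{65pt}\setlength{\itemsep}{3pt}}}
{\end{list}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
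\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Simultaneous Stabilization in $H^\infty_\R(\D)$]{Simultaneous Stabilization in $H^\infty_\R(\D)$\\ by Time-Varying Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(f_1,g_1),\ldots,(f_k,g_k)$ be pairs of functions in $\HR$, each satisfying the Corona condition. We show that there is one bounded, real, lower triangular operator $K$ on $H^2$ such that all of the operators
$$
f_i+Kg_i,\qquad i=1,\ldots,k,
$$
have bounded lower triangular inverses. The same holds for matrix functions. Thus any finite family of stabilizable discrete-time plants, of finite or infinite order, is stabilized by a single stable linear time-varying controller. No sign condition is needed, and $k$ is arbitrary. The proof uses the solution of the Kadison--Singer problem. Periodic controllers, which suffice for rational plants, are shown not to suffice here. They do suffice for plants over the disc algebra, even operator-valued ones, and this gives a corresponding theorem in continuous time.
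\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
\begin{entry}
\item[$\N$] the set of times $\{0,1,2,\ldots\}$;
\item[$\D$, $\T$] the open unit disc and its boundary;
\item[$H^\infty(\D)$] the bounded analytic functions on $\D$;
\item[$\HR$] the functions in $H^\infty(\D)$ whose Taylor coefficients are real;
\item[$\ell^2(E)$] the square summable sequences $(x_t)_{t\in\N}$ in a Hilbert space $E$;
\item[$\mathbf 1_t$] the standard basis vectors of $\ell^2(\R)$;
\item[$\chi_S$] multiplication by the indicator function of $S\subset\N$;
\item[$\diag A$] the block diagonal part of a block matrix $A=(A_{ts})_{t,s\in\N}$;
\item[$uv^*$] the rank one operator $x\mapsto\langle x,v\rangle u$.
\end{entry}

\setcounter{section}{-1}

\section{Introduction and Main Results}

A ring has \textit{stable rank one}, in the sense of Bass \cite{Bass}, if whenever $xf+yg=1$ there is an $h$ for which $f+hg$ is invertible. In $H^\infty(\D)$ the equation $xf+yg=1$ can be solved exactly when
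\begin{equation}
\label{corona}
\inf_{z\in\D}\left(\abs{f(z)}+\abs{g(z)}\right)>0,
\end{equation}
by Carleson's Corona Theorem \cite{Carleson}, and symmetrizing the solution gives the same statement in $\HR$. Treil \cite{Treil} proved that $H^\infty(\D)$ has stable rank one.

In Control Theory this says that every stabilizable plant $g/f$ has a stabilizing controller which is itself stable, and it follows that any two stabilizable plants have a common controller; see Quadrat \cite{Quadrat}. The underlying problem is that of \textit{simultaneous stabilization}: a system is known to be one of finitely many plants, and one linear controller must work for all of them. Two obstructions keep Treil's theorem from solving this problem.

The first is that physical plants and controllers are real. The algebra $\HR$ has stable rank two \cite{MW}, and the pairs for which the conclusion survives were found by Wick.

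\begin{thm}[B. D. Wick, \cite{Wick}]
\label{wick}
Let $f,g\in\HR$ satisfy \eqref{corona}. There is an $h\in\HR$ with $f+hg$ invertible if and only if, for some $\epsilon>0$, the function $f$ has constant sign on $\{x\in(-1,1):\abs{g(x)}<\epsilon\}$.
\end{thm}

The second obstruction appears with three plants, and is present even over $\C$. Blondel, Gevers, Mortini and Rupp \cite{BGMR} showed that conditions on the real axis no longer suffice. No test by finitely many rational operations decides the question \cite{BG}, and the best known one-parameter example was settled only recently \cite{JWY}.

For \textit{rational} plants both obstructions disappear if the controller, while still linear, may vary with time. Khargonekar, Poolla and Tannenbaum \cite{KPT} showed that any finite family of rational plants has a common periodic controller. Khargonekar, Pascoal and Ravi \cite{KPR} obtained stable common controllers for finite-dimensional time-varying plants. These results depend on a finite-dimensional state, which can be steered to zero in finite time. A plant over $\HR$ can have infinitely many unstable poles, and its factors need not be uniform limits of rational functions. Time-varying controllers for such systems have been studied in the setting of nest algebras \cite{DS, Feintuch}, but we know of no theorem covering an arbitrary finite family. This is the question we answer.

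We first fix the language. A block matrix $A=(A_{ts})_{t,s\in\N}$ is \textit{causal} if $A_{ts}=0$ for $t<s$, and \textit{strictly causal} if $A_{ts}=0$ for $t\leq s$. It is \textit{stable} if it is causal and bounded on $\ell^2$, and it is a \textit{unit} if it is stable and has a stable inverse. We identify a power series with its lower triangular Toeplitz matrix. So $z$ is the shift, and a power series is stable exactly when it is in $H^\infty$. A causal matrix is \textit{periodic} if it commutes with $z^T$ for some $T\geq1$. A causal $K$ \textit{stabilizes} a causal $P$ if
\begin{equation}
\label{loop}
\begin{pmatrix} I&-K\\-P&I\end{pmatrix}
\end{equation}
has a stable inverse. All matrices are real unless we say otherwise.

By a \textit{stabilizable plant} we mean a $p\times m$ matrix of power series with a coprime factorization
\begin{equation}
\label{coprime}
P=ND^{-1},\qquad XD+YN=I,
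\end{equation}
where $N,D,X,Y$ have entries in $\HR$ and $D(0)$ is invertible. The name is justified by the theorem of Inouye \cite{Inouye} and Smith \cite{Smith} that, over $H^\infty$, a plant has a coprime factorization exactly when it has a time-invariant stabilizing controller. Our main result is that nothing more is required of a finite family.

\begin{thm}
\label{main}
Let $P_1,\ldots,P_k$ be stabilizable plants of the same size. Then there is a real, stable, strictly causal $K$ which stabilizes all of them.
\end{thm}

In the scalar case this takes the following form, to be compared with Theorem \ref{wick}.

\begin{cor}
\label{scalar}
Let $(f_i,g_i)$, $i=1,\ldots,k$, be pairs in $\HR$ satisfying \eqref{corona}. Then there is a real stable $K$ such that every $f_i+Kg_i$ is a unit.
\end{cor}

In view of \cite{KPT} one would expect a periodic $K$. In fact both obstructions can persist for all periods at once.

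\begin{thm}
\label{noperiod}
There is a function $b\in\HR$ with the following properties.
\begin{itemize}
\item[(i)] The plant $b/(1-2z)$ is stabilizable, but no real stable periodic controller stabilizes it.
\item[(ii)] Any two of the three stabilizable plants
$$
0,\qquad b,\qquad \frac{b^2}{b-1/17}
$$
have a common real time-invariant controller, but no periodic controller, real or complex, stabilizes all three.
\end{itemize}
\end{thm}

Periodic controllers do suffice when the factors are continuous on the closed disc. Here the plants may have infinitely many inputs and outputs, and there is also a version for time-varying plants. Say that a stable $A$ has \textit{memory} $\ell$ if $A_{ts}=0$ for $t-s>\ell$, and that it has \textit{fading memory} if it is a norm limit of stable operators of finite memory.

\begin{thm}
\label{fading}
Let $P_i=N_iD_i^{-1}$, $i=1,\ldots,k$, be causal, with inputs and outputs in two fixed real Hilbert spaces. Suppose that $X_iD_i+Y_iN_i=I$, that $N_i,D_i,X_i,Y_i$ have fading memory, and that $\diag D_i$ has a bounded inverse. Then a single stable, strictly causal $K$ of finite memory stabilizes every $P_i$. If $N_i,D_i,X_i,Y_i$ belong to the operator-valued disc algebra, then $K$ can also be taken periodic.
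\end{thm}

\begin{cor}
\label{continuous}
Let $P_i=N_iD_i^{-1}$, $i=1,\ldots,k$, be real continuous-time transfer functions with the same input and output spaces, where $X_iD_i+Y_iN_i=I$ and $D_i^{-1}$ is bounded in some right half-plane. Suppose that $N_i,D_i,X_i,Y_i$ are bounded analytic operator-valued functions in $\re s>-\omega$ for some $\omega>0$, or are Laplace transforms of finite matrix measures on $[0,\infty)$. Then a single real, causal, periodic, $L^2$-bounded controller of finite memory stabilizes every $P_i$.
\end{cor}

Exponentially stabilizable and detectable regular linear systems have factorizations of the first kind \cite{CWW}.

We note what is not proved here. Unlike \cite{Treil} and \cite{Wick}, we obtain no bound for $\norm{K}$ in terms of the Corona constants. We do not treat time-varying plants without fading memory. Finally, the conformal map to the half-plane does not preserve causality of time-varying operators, so Theorem \ref{main} is a statement about discrete time.

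\section{Idea of the Proof}
\label{idea}

Causal matrices act on all sequences, so they can be multiplied whether or not they are bounded. The map $\diag$ is multiplicative on them, and a causal matrix has a causal inverse exactly when its diagonal blocks are invertible. When $I-KP$ has a causal inverse we write
$$
P^K:=P(I-KP)^{-1}=(I+P^KK)P.
$$
The next lemma is standard.

\begin{lm}
\label{feedback}
Let \eqref{coprime} hold with $N,D,X,Y$ stable and $D^{-1}$ causal, and let $K$ be stable. The following are equivalent: \textup{(i)} $K$ stabilizes $P$; \textup{(ii)} $P^K$ is defined and bounded; \textup{(iii)} $D-KN$ is a unit.
\end{lm}

\begin{proof}
The matrices \eqref{loop}, $I-KP$ and $D-KN=(I-KP)D$ have causal inverses simultaneously. In that case the inverse of \eqref{loop} is
$$
\begin{pmatrix} I+KP^K&K+KP^KK\\ P^K&I+P^KK\end{pmatrix},
$$
while $P^K=N(D-KN)^{-1}$ and $(D-KN)^{-1}=X(I+KP^K)+YP^K$.
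\end{proof}

Corollary \ref{scalar} follows from Theorem \ref{main} and this lemma. Choose $c\in\R$ with $f_i(0)+cg_i(0)\neq0$ for all $i$, let $K'$ be the controller for the plants $g_i/(f_i+cg_i)$, and put $K=c-K'$.

The lemma also lets us apply feedback in stages. If $K_1$ is stable and strictly causal, then
$$
P^{K_1}=N(D-K_1N)^{-1},\qquad X(D-K_1N)+(Y+XK_1)N=I,
$$
and a stable $K_2$ stabilizes $P^{K_1}$ exactly when $K_1+K_2$ stabilizes $P$.

We will also group the times into \textit{frames} $[nT,(n+1)T)$, which identifies $\ell^2(\R^m)$ with $\ell^2(\R^{mT})$. The words \textit{$T$-causal}, \textit{$T$-stable} and \textit{$T$-unit} refer to the frame number $n$ as time. A causal matrix is $T$-causal, and a strictly $T$-causal matrix is strictly causal. A stable matrix commuting with $z^T$ becomes, after grouping, a larger matrix with entries in $\HR$. These two operations give the following reduction.

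\begin{prop}
\label{normal}
It suffices to prove Theorem \ref{main} under two additional assumptions:
\begin{itemize}
\item[(i)] there are a column $a\in\R^m$ and rows $c_1,\ldots,c_k\in\R^p$ such that $c_jP_i(0)a=\delta_{ij}$;
\item[(ii)] there is a function $d\in\HR$, with $d(0)=1$ and with no singular inner factor, such that every $dP_i$ is bounded.
\end{itemize}
\end{prop}

Now each $P_j$ has a controller of its own. That controller may be unstable, but it can be built from stable operators arranged in a loop. The idea is to close this loop \textit{through the plant}. We construct an operator $W$ that sends signals into the plant, and operators $\Psi_1,\ldots,\Psi_k$ that read the output, with
\begin{equation}
\label{relay}
\Psi_jP_iW=\delta_{ij}I.
\end{equation}
We call this the \textit{relay}. A loop routed through $W$ and $\Psi_j$ is closed when the plant is $P_j$ and is cut when it is any of the others. So we can install all $k$ controllers at once, and only the right one acts. Probing a plant by linear feedback is a known device for finite-dimensional systems, see Miller \cite{Miller}. What matters here is that \eqref{relay} is exact, although the plants have infinite memory.

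The relay comes from a paving theorem, and it can use only a small fraction of the times. So the individual controllers must be made to work with very few numbers per unit of time. The following proposition provides this.

\begin{prop}
\label{thin}
Let $d\in\HR$ have no singular inner factor, let $d(0)\neq0$, and let $0<\eta<1$. There is a $T_0$ such that, for every multiple $T$ of $T_0$, there are an integer $q\leq\eta T$, a function $g\in\HR$, and $T$-stable operators
$$
\alpha_0:\ell^2(\R^q)\to\ell^2(\R),\qquad \beta_0:\ell^2(\R)\to\ell^2(\R^q)
$$
for which $dg+\alpha_0\beta_0$ is a unit. Here $\ell^2(\R^q)$ carries one vector per frame.
\end{prop}

Both propositions are proved in Section \ref{construction}, where $K$ is then defined. In Section \ref{verification} we check that it stabilizes every plant. Sections \ref{fadingsection} and \ref{periodicsection} contain the proofs of Theorems \ref{fading} and \ref{noperiod}.

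\section{Construction of Sparse Sets of Times}

We use the theorem by which Marcus, Spielman and Srivastava solved the Kadison--Singer problem.

\begin{thm}[{\cite[Theorem 1.4]{MSS}}]
\label{mss}
Let $v_1,\ldots,v_n$ be independent random vectors in a finite-dimensional complex Hilbert space, each taking finitely many values. Suppose that $\Sigma:=\sum\E\, v_jv_j^*\leq I$ and $\E\norm{v_j}^2\leq\epsilon$ for all $j$. Then, with positive probability,
$$
\sum v_jv_j^*\leq\Sigma+(2\sqrt\epsilon+\epsilon)I\leq(1+\sqrt\epsilon)^2I.
$$
\end{thm}

The theorem is stated in \cite{MSS} for $\Sigma=I$. The general case follows by adjoining constant vectors $w$ with $\norm{w}^2\leq\epsilon$ and $\sum ww^*=I-\Sigma$.

We need two known consequences, and include their short proofs. The first is paving with bounded gaps, as in Bownik and Londner \cite{BL}. The second is a case of a theorem of Akemann and Weaver \cite{AW}.

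\begin{lm}
\label{paving}
Let $H$ be a bounded operator on $\ell^2(\R^k)$ with $\diag H=0$, and let $\epsilon>0$. There are an integer $r$ and a set $S\subset\N$, containing exactly one point of each interval $[nr,(n+1)r)$, such that $\norm{\chi_SH\chi_S}\leq\epsilon$.
\end{lm}

\begin{proof}
First let $H$ be a self-adjoint contraction on $\ell^2(\C)$ with zero diagonal, and fix $r$. The unit vectors $u_t=(I+H)^{1/2}\mathbf 1_t$ have Gram matrix $I+H$, and $\sum u_tu_t^*\leq2I$. Let $v_n=\sqrt{r/2}\,u_t$, with $t$ uniformly distributed in $[nr,(n+1)r)$. Theorem \ref{mss}, applied to finitely many of the $v_n$, chooses one $t$ from each of their intervals so that
$$
\Big\|\sum_{t\text{ chosen}} u_tu_t^*\Big\|\leq\frac2r\Big(1+\sqrt{r/2}\Big)^2=\Big(1+\sqrt{2/r}\Big)^2.
$$
A diagonal argument gives such a choice $S$ for all the intervals. The left side is the norm of the Gram matrix of the chosen vectors, so $\chi_SH\chi_S\leq(2\sqrt{2/r}+2/r)I$. This upper bound is small when $r$ is large, and it passes to subsets of $S$.

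Enumerate $S$ in increasing order and repeat the argument on $\ell^2(S)$, with another operator and another integer $r'$. The new set has exactly one point in each interval $[nrr',(n+1)rr')$. To prove the lemma, do this in turn for the real and imaginary parts, with both signs, of the $k^2$ scalar entries of $H$.
\end{proof}

\begin{lm}
\label{sampling}
For every integer $r\geq2$ and every $\epsilon>0$ there is a $\delta>0$ with the following property. If vectors $u_t$, $t\in\N$, in a Hilbert space satisfy $\sum u_tu_t^*\leq I$ and $\norm{u_t}^2\leq\delta$, then for some $S\subset\N$
$$
\Big\|r\sum_{t\in S}u_tu_t^*-\sum_{t\in\N}u_tu_t^*\Big\|\leq\epsilon.
$$
\end{lm}

\begin{proof}
Suppose first that there are finitely many vectors, and let $\Sigma=\sum u_tu_t^*$. In the direct sum of $r$ copies of their span, let $v_t$ be $\sqrt r\,u_t$ placed in a copy chosen uniformly at random. Theorem \ref{mss} gives a partition $S_1,\ldots,S_r$ with
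$$
r\sum_{t\in S_j}u_tu_t^*-\Sigma\leq\theta I,\qquad \theta:=2\sqrt{r\delta}+r\delta.
$$
The $r$ left sides add up to zero, so each has norm at most $r\theta$. This is at most $\epsilon$ for small $\delta$. In general, apply this to the vectors with $t<n$, and pass to a subsequence of $n$ along which the indicator functions of the sets converge pointwise. The corresponding operators converge weakly, so the estimate persists.
\end{proof}

\section{Main Construction}
\label{construction}

\subsection{Proof of Proposition \ref{normal}}

Every stable $K$ stabilizes the zero plant. So we may assume that the $P_i$ are distinct and nonzero.

\subsubsection{Making the responses independent}
Choose $\ell$ so large that the compressions $C_i$ of the $P_i$ to the times $[0,\ell)$ are distinct and nonzero. Divide $[0,k\ell)$ into the windows $J_s=[s\ell,(s+1)\ell)$, $0\leq s<k$. We drive each plant by the same rule: the input on $J_s$ is
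$$
a_s+\lambda_s(y)\,a_s',
$$
where $a_s,a_s'\in\R^{m\ell}$ and $\lambda_s$ is a linear functional of the output $y$ on the earlier windows. Let $y_i$ be the output of $P_i$. We claim that the rule can be chosen so that $y_1,\ldots,y_k$ are linearly independent on $[0,k\ell)$.

Suppose that it has been chosen on $[0,s\ell)$. Let $V_s\subset\R^k$ be the space of vectors $(\lambda(y_1),\ldots,\lambda(y_k))$, where $\lambda$ runs over the linear functionals of the output on $[0,s\ell)$. Thus $V_0=0$, and always $V_s\subset V_{s+1}$. On $J_s$ we have
$$
y_i=y_i^0+C_ia_s+\lambda_s(y_i)\,C_ia_s',
$$
where $y_i^0$ is the response to the earlier inputs. For each matrix position, let $\mu\in\R^k$ be the vector of the entries of $C_1,\ldots,C_k$ in that position. If $V_{s+1}=V_s$ for every choice of $a_s,a_s',\lambda_s$, then comparison with the choice $a_s=a_s'=0$ shows that
$$
\mu\in V_s\quad\text{and}\quad\mu V_s\subset V_s
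$$
for every $\mu$, with multiplication taken coordinatewise. So $V_s$ contains the algebra generated by the vectors $\mu$. As functions on $\{1,\ldots,k\}$ they separate points and have no common zero, so this algebra is $\R^k$. Hence we can increase the dimension of $V_s$ at each step until it equals $k$. Then $V_k=\R^k$, which is the claim.

The rule has the form $u=a+K_1y$, with $K_1$ a strictly causal matrix on $[0,k\ell)$. Extend $K_1$ to $\N$ by repeating it along the diagonal, and group the times into frames of length $k\ell$. Then the $P_i^{K_1}$ become stabilizable plants of a larger size, and the vectors $P_i^{K_1}(0)a=y_i$ are linearly independent. By Section \ref{idea} it is enough to prove Theorem \ref{main} for these plants. We rename them $P_i=N_iD_i^{-1}$, and again call their size $p\times m$. Now (i) holds.

\subsubsection{Removing singular factors}
This step is a matrix version of the averaging in Frostman's theorem; see \cite[Chapter II]{Garnett}. Let $P$ be as in \eqref{coprime}. We claim that for almost every real $m\times p$ matrix $\Lambda$ in the cube $\mathcal Q=[0,1]^{mp}$, the function
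$$
\Delta_\Lambda(z):=\det\big(D(z)-z\Lambda N(z)\big)
$$
has no singular inner factor. Note that $\Delta_\Lambda(0)=\det D(0)\neq0$.

If two complex matrices satisfy $\ker D'\cap\ker N'=0$, then the polynomial $\Lambda\mapsto\det(D'-\Lambda N')$ is not zero. Indeed, take a complex $\Lambda$ whose range is a complement of the range of $D'$ and which is injective on $N'\ker D'$; then $D'-\Lambda N'$ is injective. By \eqref{coprime}, the pairs $(D(z),zN(z))$ with $\frac12\leq\abs z<1$ lie in a compact set of such pairs. So the polynomials $\Lambda\mapsto\Delta_\Lambda(z)$ lie in a compact set of nonzero polynomials of degree at most $m$. For a nonzero polynomial $\pi$ of degree at most $m$, the Remez inequality \cite{BrG} gives
$$
\big|\{\Lambda\in\mathcal Q:\abs{\pi(\Lambda)}\leq s\max\nolimits_{\mathcal Q}\abs\pi\}\big|\leq C(m,p)\,s^{1/m}.
$$
Therefore the functions $\log\abs{\Delta_\Lambda(\rho\zeta)}$, $\frac12\leq\rho<1$, are bounded in $L^2(\mathcal Q\times\T)$. As $\rho\to1$ they converge to $\log\abs{\Delta_\Lambda(\zeta)}$ almost everywhere, and so also in $L^1(\mathcal Q\times\T)$. Along a sequence $\rho\to1$ they then converge in $L^1(\T)$ for almost every $\Lambda$. The mass of the singular measure of $\Delta_\Lambda$ is
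$$
\lim_{\rho\to1}\int_\T\big(\log\abs{\Delta_\Lambda(\zeta)}-\log\abs{\Delta_\Lambda(\rho\zeta)}\big)\frac{\abs{d\zeta}}{2\pi},
$$
so the claim follows.

Choose one $\Lambda$ that works for all $k$ plants, and apply the feedback $z\Lambda$. This does not change $P_i(0)$, so (i) still holds. In terms of the new denominators, (ii) holds with $d=\prod_i\det D_i/\det D_i(0)$.\qed

\subsection{Proof of Proposition \ref{thin}}

Fix an integer $r\geq3/\eta$, and let $\delta$ be given by Lemma \ref{sampling} for this $r$ and $\epsilon=1/18$.

\subsubsection{Splitting the function $d$}
We first find $h,\varphi\in\HR$ and a real polynomial $d_0$ with
\begin{equation}
\label{split}
dh=d_0\varphi,\qquad d_0(0)\neq0,\qquad\norm\varphi_\infty\leq1,\qquad\varphi(0)\geq1-\delta/2.
\end{equation}
Write $d=B_0B_1O$, where $B_0$ is a finite Blaschke product, $B_1$ is a Blaschke product, $O$ is outer, and all three are in $\HR$. By putting enough zeros into $B_0$, in conjugate pairs, we make $B_1(0)$ as close to $1$ as we wish. Let $h_1\in\HR$ be the outer function with $\abs{h_1}=\min(M,1/\abs O)$ on $\T$ and $h_1(0)O(0)>0$. Then $\abs{h_1O}\leq1$, and $h_1(0)O(0)\to1$ as $M\to\infty$, since $\log\abs O$ is integrable. Write $B_0=d_0/d_1$ with real polynomials. Then $\varphi=B_1h_1O$ and $h=d_1h_1$ satisfy \eqref{split}.

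\subsubsection{The factor $\varphi$}
Put $R=1-\varphi$. Then $\norm R_\infty\leq2$ and $\norm R_{H^2}^2\leq2-2\varphi(0)\leq\delta$. So every row and every column of the matrix $R$ has squared length at most $\delta$. Fix an integer $T_1\geq1/\delta$, and consider the vectors
$$
u_t=\tfrac13\Big(R\mathbf 1_t\oplus R^*\mathbf 1_t\oplus T_1^{-1/2}\,\mathbf 1_{\lfloor t/T_1\rfloor}\Big).
$$
They satisfy $\norm{u_t}^2\leq\delta$. The operator $\mathbf 1_t\mapsto u_t$ has squared norm at most $(4+4+1)/9$, so $\sum u_tu_t^*\leq I$. Let $S_1$ be the set given by Lemma \ref{sampling}. The $(1,2)$ and $(3,3)$ blocks of the operator estimated there give
$$
\norm{R(r\chi_{S_1}-I)R}\leq\frac12,\qquad
\#\big(S_1\cap[nT_1,(n+1)T_1)\big)\leq\frac{3T_1}{2r}\leq\frac{\eta T_1}2.
$$
Since $1-R^2=\varphi(2-\varphi)$, a Neumann series shows that
$$
G_1:=I+R(r\chi_{S_1}-I)R=\varphi(2-\varphi)+rR\chi_{S_1}R
$$
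is a unit.

\subsubsection{The factor $d_0$}
Let $T_0$ be a multiple of $T_1$ with $\deg d_0\leq\eta T_0/2$, and let $T$ be a multiple of $T_0$. Delete from the matrix $d_0$ the entries that connect different frames, and call the result $G_0$. It is a direct sum of copies of one invertible triangular matrix, so it is a unit. The deleted entries lie in the rows indexed by the set $S_0$ which consists of the first $\deg d_0$ times of each frame. Hence the unit $G_0G_1$ equals
$$
d_0G_1+(G_0-d_0)G_1=dh(2-\varphi)+rd_0R\,\chi_{S_1}R+\chi_{S_0}(G_0-d_0)G_1.
$$
Put $g=h(2-\varphi)$, and
$$
\beta_0x=\Big((Rx)|_{S_1},\ \big((G_0-d_0)G_1x\big)|_{S_0}\Big),\qquad
\alpha_0(x_1,x_0)=rd_0Rx_1+x_0,
$$
where $x_1$ and $x_0$ are extended by zero. Then $G_0G_1=dg+\alpha_0\beta_0$, and $\alpha_0,\beta_0$ are $T$-stable. The space $\ell^2(S_1)\oplus\ell^2(S_0)$ has at most $q=\lfloor\eta T\rfloor$ coordinates in each frame. Adding unused coordinates turns it into $\ell^2(\R^q)$.\qed

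\subsection{The Relay}

From now until the end of Section \ref{verification} we assume (i) and (ii) of Proposition \ref{normal}. The $k\times k$ matrix function
$$
H:=\big(c_j\,d^2P_i\,a\big)_{j,i=1}^k-I
$$
is bounded and vanishes at the origin. Let $r$ and $S$ be given by Lemma \ref{paving} for this $H$ and $\epsilon=1/2$. (For the connection between paving and factorization of triangular operators, compare Orr and Pitts \cite{OP}.) Apply Proposition \ref{thin} to $d$ with $\eta=1/((m+p)r)$, and take $T=rT_0$. We obtain a unit
$$
G=dg+\alpha_0\beta_0.
$$
We let $\alpha_0$, $\beta_0$ and $G$ act on vector-valued signals coordinate by coordinate.

Each frame contains $T/r\geq(m+p)q$ points of $S$. Placing the coordinates of the $n$-th vector at $(m+p)q$ of the points in the $n$-th frame defines an isometry
$$
\iota=(\iota_1,\iota_2):\ell^2(\R^{mq})\oplus\ell^2(\R^{pq})\to\ell^2(S)\subset\ell^2(\R).
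$$
Both $\iota$ and $\iota^*$ are $T$-stable. For a small $\gamma>0$ define $W=(W_1,W_2)$, with values in $\ell^2(\R^m)$, by
$$
W_1=d\,a\,\iota_1+\gamma\alpha_0,\qquad W_2=d\,a\,\iota_2.
$$
Consider the $k\times k$ matrix of $T$-stable operators
$$
\Gamma:=\big(\iota^*c_j\,dP_i\,W\big)_{j,i=1}^k.
$$
When $\gamma=0$ we have $\Gamma=I+(\iota^*H_{ji}\,\iota)_{j,i}$, so $\norm{\Gamma-I}\leq1/2$. Fix $\gamma>0$ so small that $\norm{\Gamma-I}<1$. Then $\Gamma$ is a $T$-unit, and the $T$-stable operators
$$
\Psi_j:=\sum_{l=1}^k(\Gamma^{-1})_{jl}\,\iota^*c_l\,d
$$
satisfy \eqref{relay}.

The term $\gamma\alpha_0$ allows $W$ to reach the unstable part of each plant. We also need a delayed measurement that sees this part. Since $d(0)\neq0$, there are $g',g''\in\HR$ with $g'd+g''z^T=1$. Set
$$
\beta=\beta_0z^T,\qquad L=g''G^{-1}\alpha_0,\qquad F=\gamma^{-1}\beta_0G^{-1},
$$
where $\beta$ acts on $\ell^2(\R^p)$ and $F$ acts on $\ell^2(\R^m)$. These operators are $T$-stable, and $\beta$ is strictly $T$-causal. We have
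\begin{align*}
I-W_1F&=d\,\big(gG^{-1}-a\,\iota_1F\big),\\
I-L\beta&=\big(g'+g''G^{-1}gz^T\big)\,d.
\end{align*}
Since $P_id=dP_i$ is bounded, it follows that
\begin{equation}
\label{bounded}
P_iW_2,\quad E_i:=P_i(I-W_1F),\quad E_i':=(I-L\beta)P_i\quad\text{are bounded.}
\end{equation}

\subsection{The Individual Controllers}

Let $\sP_i:=\beta P_iW_1$. This is the plant $P_i$ as seen through $W_1$ and $\beta$. It is strictly $T$-causal, and in general unbounded. The next lemma gives it a doubly coprime factorization. The proof rests on Arveson's factorization \cite{Arveson}, which Dale and Smith \cite{DS} used for the same purpose.

\begin{lm}
\label{completion}
For each $i$ there is a $T$-unit
$$
U_i=\begin{pmatrix}U_i^{11}&U_i^{12}\\U_i^{21}&U_i^{22}\end{pmatrix}
\quad\text{on }\ell^2(\R^{mq})\oplus\ell^2(\R^{pq})
$$
such that $U_i-I$ is strictly $T$-causal and $U_i^{21}=\sP_iU_i^{11}$.
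\end{lm}

\begin{proof}
We drop the index $i$, and take all diagonal parts with respect to frames. With $Q=-DY$, \eqref{coprime} shows that
$$
PQ=-NY,\qquad QP=DX-I,\qquad P+PQP=NX
$$
are bounded. Put $\sQ=FQL$. By \eqref{bounded}, the matrices
\begin{gather*}
\sP\sQ=\beta(P-E)QL,\qquad \sQ\sP=FQ(P-E')W_1,\\
\sP+\sP\sQ\sP=\beta\big(P+(P-E)Q(P-E')\big)W_1
\end{gather*}
are bounded too. Hence
$$
\Pi:=\begin{pmatrix}I\\ \sP\end{pmatrix}\begin{pmatrix}I+\sQ\sP&-\sQ\end{pmatrix}
$$
is $T$-stable. It is idempotent, because the product of its two factors in the other order is $I$.

The operator $\Xi=\Pi^*\Pi+(I-\Pi)^*(I-\Pi)$ satisfies $\Xi\geq I/2$ and $\Xi\Pi=\Pi^*\Xi$. We can write $\Xi=C^*C$ with $C$ a real $T$-unit. Indeed, let $\mathcal N_n$ be the space of signals that vanish before the $n$-th frame. For the inner product $\langle\Xi x,y\rangle$, the whole space is the orthogonal sum of the spaces $\mathcal N_n\ominus\mathcal N_{n+1}$. Let $C$ map each of these isometrically onto the space of signals supported in the $n$-th frame, with its usual norm. Then $C^*C=\Xi$ and $C\mathcal N_n=\mathcal N_n$ for all $n$.

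Now $C\Pi C^{-1}$ is self-adjoint and $T$-causal, so it equals its diagonal part, which is $(\diag C)(\diag\Pi)(\diag C)^{-1}$. Thus $U=C^{-1}\diag C$ is a $T$-unit with $\diag U=I$ and $\Pi U=U\diag\Pi$. Since $\sP$ is strictly $T$-causal, the first block column of $\diag\Pi$ is $\binom I0$. So $\Pi$ fixes the first block column of $U$. By the form of $\Pi$, this gives $U^{21}=\sP U^{11}$.
\end{proof}

\subsection{Definition of the Controller $K$}

Put
$$
M_j:=\begin{pmatrix}0&U_j^{12}\\0&I-U_j^{22}-\beta P_jW_2\end{pmatrix},\qquad
\kappa:=\begin{pmatrix}0\\ \beta\end{pmatrix}+\sum_{j=1}^kM_j\Psi_j,
$$
and define
$$
K:=W\kappa.
$$

\section{\texorpdfstring{Verification of the Properties of the Controller $K$}{Verification of the Properties of the Controller K}}
\label{verification}

By \eqref{bounded} and Lemma \ref{completion}, each $M_j$ is bounded and strictly $T$-causal. The same is true of $\beta$, hence of $\kappa$ and of $K$. So $K$ is real, stable and strictly causal. By Lemma \ref{feedback}, it remains to show that each $P_i^K$ is bounded.

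Fix $i$, and write $P=P_i$, $\sP=\sP_i$ and $U=U_i$. By \eqref{relay}, only the term $j=i$ of the sum contributes to $\kappa PW$. Thus
$$
I-\kappa PW=I-M_i-\begin{pmatrix}0&0\\ \sP&\beta PW_2\end{pmatrix}
=\begin{pmatrix}I&-U^{12}\\-\sP&U^{22}\end{pmatrix}.
$$
Let $J$ be the operator that changes the sign of the second component. Since $\sP U^{11}=U^{21}$, we get
$$
(I-\kappa PW)\begin{pmatrix}U^{11}&0\\0&I\end{pmatrix}=JUJ.
$$
It follows that
$$
\Omega:=(I-\kappa PW)^{-1}=\begin{pmatrix}U^{11}&0\\0&I\end{pmatrix}JU^{-1}J
$$
and
$$
\beta PW\Omega=\begin{pmatrix}U^{21}&\beta PW_2\end{pmatrix}JU^{-1}J
$$
are bounded. So the loop is stable as seen through $W$ and $\beta$.

We use \eqref{bounded} to pass first to all outputs and then to all inputs. From $P=E_i'+L\beta P$ we see that
$$
P^KW=P(I-W\kappa P)^{-1}W=PW\Omega=E_i'W\Omega+L\,\beta PW\Omega
$$
is bounded. Hence so are $P^KW_1$ and $P^KK=P^KW\kappa$. Finally, $P=PW_1F+E_i$ gives
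$$
P^K=(I+P^KK)P=P^KW_1F+(I+P^KK)E_i,
$$
which is bounded. This proves Theorem \ref{main}.\qed

\section{Plants with Fading Memory}
\label{fadingsection}

In this section signals take values in arbitrary real Hilbert spaces. To prove both parts of Theorem \ref{fading} together, let $\cF_0$ denote either the class of all stable operators of finite memory, or the class of the periodic ones among them. Let $\cF$ be the norm closure of $\cF_0$. Both $\cF_0$ and $\cF$ are closed under sums, products and $\diag$, and $\cF$ contains the disc algebra.

The next lemma takes the place of the deadbeat control used for rational plants. It erases the memory of $A$ at widely separated times, and the other plants forget each erasure before the next one occurs.

\begin{lm}
\label{reset}
Let $A,B_1,\ldots,B_n\in\cF$, and suppose that $\diag A$ belongs to $\cF_0$ and has a bounded inverse. Then there is a strictly causal $Z\in\cF$ such that $A+Z$ and all of the operators $I+ZB_i$ are invertible in $\cF$.
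\end{lm}

\begin{proof}
Choose $A'\in\cF_0$ with $\diag A'=\diag A$, so close to $A$ that $Z_0=A'-A$ satisfies $\norm{Z_0B_i}<1$ for all $i$. Put $B_i'=B_i(I+Z_0B_i)^{-1}\in\cF$. Choose $B_i''\in\cF_0$ with
$$
4\norm{A'}^2\,\norm{B_i'}\,\norm{B_i'-B_i''}<1.
$$
Let $\ell\geq1$ be a common bound for the memories of $A'$ and the $B_i''$, and take frames of length $T=3\ell$. Let $A''$ be obtained from $A'$ by deleting the entries that connect different frames. Then $A''$ is invertible in $\cF_0$, because $(\diag A)^{-1}A''-I$ is nilpotent.

The operator $Z_1=A''-A'$ is strictly causal, and $\norm{Z_1}\leq2\norm{A'}$. It reads only the last $\ell$ times of each frame, and its output is supported in the first $\ell$ times of the frames. The output of $B_i''Z_1$ is then supported in the first $2\ell$ times of the frames. Hence $Z_1B_i''Z_1=0$, and
$$
\norm{(Z_1B_i')^2}=\norm{Z_1(B_i'-B_i'')Z_1B_i'}<1.
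$$
So $I+Z_1B_i'$ is invertible in $\cF$. With $Z=Z_0+Z_1$ we have $A+Z=A''$ and $I+ZB_i=(I+Z_1B_i')(I+Z_0B_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fading}]
Let $V_0=\binom I0$, and $V_i=\binom{D_i}{N_i}$ for $1\leq i\leq k$. We show by induction on $j$ that there is a row $\Phi\in\cF$ with $\diag\Phi=(I,0)$ such that $\Phi V_0,\ldots,\Phi V_j$ are invertible in $\cF$. For $j=0$ take $\Phi=(I,0)$. Suppose that $\Phi$ works for $j-1$. Apply Lemma \ref{reset} to
$$
A=\Phi V_j,\qquad B_i=(X_j,Y_j)V_i(\Phi V_i)^{-1},\quad 0\leq i<j,
$$
noting that $\diag A=\diag D_j$. The row $\Phi'=\Phi+Z(X_j,Y_j)$ has the same diagonal part as $\Phi$, and
$$
\Phi'V_j=A+Z,\qquad\Phi'V_i=(I+ZB_i)\Phi V_i,\quad 0\leq i<j.
$$
This completes the induction.

For $j=k$ write $\Phi=(\Phi_1,\Phi_2)$. Then $\Phi_1=\Phi V_0$ is invertible in $\cF$, the operator $K=-\Phi_1^{-1}\Phi_2\in\cF$ is strictly causal, and $D_i-KN_i=\Phi_1^{-1}\Phi V_i$ is a unit. The units form an open set, so we may replace $K$ by a nearby strictly causal element of $\cF_0$. Lemma \ref{feedback} finishes the proof.
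\end{proof}

\begin{proof}[Proof of Corollary \ref{continuous}]
Identify $L^2([0,\infty);E)$ with $\ell^2(L^2([0,1);E))$. Each of $N_i,D_i,X_i,Y_i$ becomes a power series with operator coefficients. Under the first hypothesis, the Paley--Wiener theorem shows that the $n$-th coefficient has norm $O(e^{-\omega n})$. Under the second, its norm is at most the variation of the measure on $[n-1,n+1]$. In both cases the series is in the disc algebra. The constant term of $D_i$ is inverted by the compression of $D_i^{-1}$ to $[0,1)$, which is bounded and causal. So Theorem \ref{fading} applies. The controller it gives is strictly causal with respect to the unit intervals, and hence causal in continuous time.
\end{proof}

\section{Failure of Periodic Controllers}
\label{periodicsection}

Halpern, Kaftal and Weiss \cite{HKW} showed that a Laurent operator need not be pavable by arithmetic progressions. Theorem \ref{noperiod} is an analogue for feedback. A controller of period $T$ gains its extra freedom by coupling a point of the disc with its rotations by the $T$-th roots of unity. We construct plants that are almost zero near these rotated points.

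\subsection{The Function $b$}

For a number $r_n\in(\frac12,1)$, to be chosen, put
$$
\tau_n(z)=\frac{r_n-z}{1-r_nz},\qquad
b_n(z)=\tau_n(z)\prod_{\omega^{n!}=1,\ \omega\neq1}\tau_n(\omega z)^n.
$$
Then $\tau_n$ is an involution of $\D$, and $b_n$ is a finite Blaschke product in $\HR$ with $b_n(1)=-1$. As $r_n\to1$ with $n$ fixed, $\tau_n\to1$ uniformly on compact subsets of $\overline\D\setminus\{1\}$. Hence $b_n\to1$ and $b_n\circ\tau_n\to z$ uniformly on compact subsets of $\D$. With $\D_n=\{\abs z\leq1-1/n\}$, we can therefore choose $r_1,r_2,\ldots$ in turn so that
\begin{align*}
\abs{b_n-1}&\leq2^{-n}&&\text{on }\D_n\cup\bigcup_{j<n}\tau_j(\D_j),\\
\abs{(zb_1\cdots b_n)\circ\tau_n-(-1)^{n-1}z}&\leq1/n&&\text{on }\D_n.
\end{align*}
Then $b=z\prod_{n\geq1}b_n$ belongs to $\HR$, and it has the following properties:
\begin{itemize}
\item[(a)] $b(0)=0$, $b(\frac12)\neq0$, and $b(\omega r_n)=0$ whenever $\omega^{n!}=1$;
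\item[(b)] $b\circ\tau_n\to z$ locally uniformly as $n\to\infty$ through odd values;
\item[(c)] $\abs{b(\omega\tau_n(z))}\leq\abs z^n$ whenever $\omega^{n!}=1$ and $\omega\neq1$.
\end{itemize}

\subsection{Symbols of Periodic Operators}

Let $A$ be a stable operator on $H^2=\ell^2(\C)$ that commutes with $z^T$, and let $\omega=e^{2\pi i/T}$. For $0\leq s<T$, causality gives $Az^s=z^s\phi_s$ with $\phi_s\in H^2$. On the functions $z^sf(z^T)$ the operator $A$ is multiplication by $\phi_s$, and boundedness of $A$ forces $\phi_s\in H^\infty(\D)$. The projection onto these functions is $f\mapsto T^{-1}\sum_j\omega^{-js}f(\omega^jz)$. So there is a bounded analytic $T\times T$ matrix function $\widehat A$ with
$$
\big((Af)(\omega^jz)\big)_{j=0}^{T-1}=\widehat A(z)\,\big(f(\omega^jz)\big)_{j=0}^{T-1}.
$$
This identity determines $\widehat A$, so $A\mapsto\widehat A$ is a homomorphism. For a function $\phi\in H^\infty(\D)$, the matrix $\widehat\phi(z)$ is diagonal with entries $\phi(\omega^jz)$. If $A$ is a unit, then its inverse also commutes with $z^T$, and so
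\begin{equation}
\label{det}
\inf_{z\in\D}\abs{\det\widehat A(z)}>0.
\end{equation}
If $A$ is real and $x\in(-1,1)$, then complex conjugation acts on $\widehat A(x)$ by permuting both rows and columns by $j\mapsto-j$ modulo $T$. So $\det\widehat A(x)$ is real.

\subsection{Proof of Theorem \ref{noperiod}}

(i) The plant is stabilizable because $b(\frac12)\neq0$. Suppose that a real stable $K$ of period $T$ stabilizes it. Then $A=1-2z-Kb$ is a unit. By (a), $\widehat b$ vanishes at $0$ and at $r_T$, so
$$
\det\widehat A(0)=1,\qquad\det\widehat A(r_T)=\prod_{j=0}^{T-1}(1-2\omega^jr_T)=1-(2r_T)^T<0.
$$
Thus $\det\widehat A$ has a zero in $(0,r_T)$, contrary to \eqref{det}.

(ii) Let $\epsilon=1/17$. The third plant is stabilizable because $b^2-(b+\epsilon)(b-\epsilon)=\epsilon^2$. A time-invariant controller $y/x$, with $x,y\in\HR$ and $x(0)\neq0$, stabilizes $N/D$ if $xD-yN$ is invertible in $\HR$. Direct substitution shows that
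$$
0,\qquad\frac{b-\epsilon+\epsilon e^{-b/\epsilon}}{b^2},\qquad\frac1{b+\epsilon}
$$
stabilize the first and second plants, the first and third, and the second and third, respectively. The middle controller is an entire function of $b$, and we take $x=1$ for it.

Suppose that a controller $K$ of period $T$ stabilizes all three. It is stable, since it stabilizes $0$. By Lemma \ref{feedback}, which holds equally over $\C$, the operators $I-Kb$ and $b-\epsilon-Kb^2$ are units. Pass to a sequence of odd $n$ along which $\widehat K\circ\tau_n$ converges locally uniformly, and let $\psi$ be the $(0,0)$ entry of the limit. By (b) and (c), $\widehat b\circ\tau_n$ converges to the diagonal matrix with entries $z,0,\ldots,0$. So the determinants of the symbols of the two units, composed with $\tau_n$, converge to
$$
1-z\psi\qquad\text{and}\qquad(-\epsilon)^{T-1}(z-\epsilon-z^2\psi).
$$
By \eqref{det}, neither limit has a zero in $\D$.

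We have arrived at a time-invariant obstruction of the kind found in \cite{BGMR}. The function $f=z(1-z\psi)$ is analytic in $\D$, vanishes only at $0$, has $f'(0)=1$, and omits the value $1/17$. But by a theorem of Hurwitz, see \cite[Chapter VI]{Nehari}, an analytic function on $\D$ which vanishes only at $0$ and has derivative $1$ there takes every value of modulus less than $1/16$. This contradiction proves Theorem \ref{noperiod}.\qed

\end{document}
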